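\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Deterministic Online Multiselection\\ with Almost Linear Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of comparisons needed to answer $q$ selection queries on an unsorted array of $n$ elements. If $\B$ is the information-theoretic lower bound, the best deterministic algorithms known, offline or online, use $\B+o(\B)+O(n)$ comparisons.

We give a deterministic online algorithm that uses $\B+O(n\log\log(4+\B/n))$ comparisons, which is always $\B+O(n\log\log\log n)$. The same algorithm uses at most $n\log q+O(n)$ comparisons, which is optimal in terms of $n$ and $q$ up to the linear term. It also answers search queries.

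When the queries are known in advance, or arrive in order of rank, we achieve $\B+O(n)$ comparisons deterministically and in optimal time.
\end{abstract}

\section{Introduction}

In the \emph{multiselection} problem we are given $n$ unsorted elements and must report those of $q$ given ranks. Write the ranks as $s_1\le\dots\le s_q$, put $s_0=0$ and $s_{q+1}=n$, and let $\Delta_i=s_{i+1}-s_i$. The information-theoretic lower bound on the number of comparisons is\footnote{Logarithms are binary, and $\ln$ is the natural logarithm. Terms with $\Delta_i=0$ are zero.}
\begin{equation}\label{eq:B}
\B=\log n!-\sum_{i=0}^q\log(\Delta_i!)=\sum_{i=0}^q\Delta_i\log\frac n{\Delta_i}-O(n).
\end{equation}
In the \emph{online} problem the ranks arrive in any order, and each is answered before the next is seen.

Dobkin and Munro~\cite{DM} solved the offline problem with $3\B+O(n)$ comparisons. Kaligosi, Mehlhorn, Munro and Sanders~\cite{KMMS} reached $\B+O(n)$ in expectation with a randomized algorithm, and $\B+o(\B)+O(n)$ deterministically. Barbay, Gupta, Rao and Sorenson~\cite{BGRS} obtained both bounds online. Later work on lazy search trees~\cite{SW,SZ} and cache-oblivious algorithms~\cite{BW} is optimal up to constant factors. To our knowledge the deterministic comparison bound has not been improved, even offline; see~\cite[Table~1]{BW}.

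The deterministic algorithms of~\cite{KMMS,BGRS} keep the elements in sorted runs of length $\ell$, roughly the logarithm of the recursion depth. Every level is charged order $(\log\ell)/\ell$ comparisons per element for pivots and partitioning. Their $o(\B)$ term is therefore large: for $\B=\Theta(n\log n)$ it exceeds $n\log n/\log\log n$. Longer runs lower this charge, but the work of building them is wasted wherever the queries stop.

\subsection{Our Results}

All our algorithms are deterministic, and all bounds hold in the worst case. Our main result (Theorem~\ref{thm:main}) is an online algorithm that answers $q$ selection queries with
\[
\min\bigl\{\B+O(n\log\log(4+\B/n)),\ \ n\log q+O(n)\bigr\}
\]
comparisons. If every gap $\Delta_i$ is $O(n/q)$, then $\B\ge n\log q-O(n)$. So the second bound is tight, and it equals $\B+O(n)$ for such queries in any order of arrival.

This algorithm chooses its comparisons by evaluating high-dimensional integrals, and we claim no polynomial bound on its running time. A simpler online algorithm (Theorem~\ref{thm:simple}) uses $\B+O(n\log(2+\B/n))$ comparisons and $O(\B+n+q\log n)$ time. For the offline problem we reach $\B+O(n)$ comparisons in optimal time (Theorem~\ref{thm:offline}). We do not settle whether $\B+O(n)$ is possible deterministically for every online query sequence.

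\subsection{Preliminaries}

We assume that the elements are distinct, breaking ties by position. We use the following published results.

\begin{fact}\label{fact:select}
The following can be done deterministically in the comparison model.
\begin{enumerate}
\item[(a)] Select the element of a given rank among $m$ elements, and partition around it, in $O(m)$ time~\cite{BFPRT}.
\item[(b)] Do the same for $k$ nonempty sorted arrays of total length $m$, reporting where each array is cut, in $O(k\log(2m/k))$ time~\cite{FJ,KKZZ}.
\item[(c)] Locate the $k$ smallest elements of a binary min-heap in $O(k)$ time~\cite{Fre,KKZZ}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:lc}
Marginals and convolutions of log-concave functions are log-concave~\cite{Pre}. If a random vector $X$ has density proportional to $e^{-\delta|X|^2/2}w(X)$, with $\delta>0$ and $w$ log-concave, then $\Var F(X)\le\delta^{-1}\E|\nabla F(X)|^2$ for every Lipschitz function $F$~\cite{BL}.
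\end{fact}

\section{A Simple Online Algorithm}\label{sec:simple}

As in~\cite{BGRS}, our online algorithms execute quicksort lazily. They differ from each other only in how they split a set at its median.

\textit{Preprocessing.} Find the maximum. Add distinct dummy elements, larger than all real ones, to reach $N=2^h<2n$ elements. The \emph{median tree} has the set of all elements as its root. The children of a node are its lower and upper halves. To \emph{split} a node is to compute its children and its median, the largest element of the lower half.

\textit{Selection.} Walk from the root to the leaf of the requested rank, splitting each internal node on the path that is not yet split.

\textit{Search.} A search asks how many elements are smaller than a given key. Compare the key with the maximum. Unless the key is larger, descend to the smallest element that is at least the key, splitting nodes as before and comparing the key with their medians. We count the search as a selection of the rank reached (rank $n$ if the key exceeds the maximum), plus at most $\log n+2$ comparisons involving the key.

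\subsection{Terminology}

Let $\mathcal T$ be the set of nodes split so far, and let $d(x)$ be the number of these that contain the element $x$. The following is the entropy lemma of~\cite{BGRS} for exact medians.

\begin{lemma}\label{lem:entropy}
$\sum_{v\in\mathcal T}|v|=\sum_x d(x)\le\B+O(n)$.
\end{lemma}
\begin{proof}
Let $\gamma(x)$ be the distance from the rank of $x$ to the nearest query, or $1$ if that distance is zero. A split node containing $x$ also contains a query, so its size exceeds $\gamma(x)$. Hence $d(x)\le\log(N/\gamma(x))+1$. Among the $\Delta$ ranks of a gap $(s_i,s_{i+1}]$, the $j$th smallest value of $\gamma$ is at least $j/3$. The gap thus contributes at most $\Delta\log(N/\Delta)+O(\Delta)$. The dummies form one more gap, which contributes $O(N)$. Now apply~\eqref{eq:B}.
\end{proof}

\subsection{Splitting with Long Runs}

We first use the method of runs from~\cite{KMMS,BGRS}, with exact medians and much longer runs.

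\begin{theorem}[Fast Online Multiselection]\label{thm:simple}
A deterministic online algorithm answers $q$ selection and search queries, $q'$ of them searches, with $\B+O(n\log(2+\B/n))+q'(\log n+2)$ comparisons in $O(\B+n+q\log n)$ time.
\end{theorem}
\begin{proof}
Each node is stored as a collection of sorted runs, and the root starts with singletons. To split a node of size $m$ and depth $d$, put $\ell=\min\{(d+2)^2,\lceil\sqrt m\rceil\}$. While two runs have the same length and it is less than $\ell$, merge them. At most $m/\ell+\ell=O(m/\ell)$ runs remain. Cut them at the median by Fact~\ref{fact:select}(b), at cost $O(m\log(2\ell)/\ell)$. The sum of $\log(2\ell)/\ell$ over all depths is $O(1)$, so all cuts together cost $O(n)$.

Consider the potential $\sum_r|r|\log|r|$, summed over the current runs. Merging two runs of length $l$ takes fewer than $2l$ comparisons and raises it by $2l$. Cutting a run $r$ lowers it by at most $|r|$. The final run containing $x$ is shorter than $2(d(x)+2)^2$. The merges therefore cost at most
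\[
\sum_{v\in\mathcal T}|v|+\sum_x\log\bigl(2(d(x)+2)^2\bigr)\le\B+O(n\log(2+\B/n)),
\]
by Lemma~\ref{lem:entropy} and Jensen's inequality. If runs are bucketed by length, the remaining time is $O(|v|)$ per split node and $O(\log n)$ per query.
\end{proof}

\section{A Lemma on Balanced Comparisons}\label{sec:balance}

To do better we need comparisons that yield almost a full bit without building long runs. Measuring progress by linear extensions, or by the volume of the order polytope, is a standard approach to sorting with partial information~\cite{KS,KL}. Koml\'os~\cite{Kom} found nearly balanced pairs by a pigeonhole principle. Aires and Kahn~\cite{AK} developed his method, and Aires~\cite{Air} proved the Kahn--Saks conjecture that every poset of large width has such a pair. We need a statement of this type with a summable error, valid for several measures at once. Smoothing both the measure and the comparison makes this possible.

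Given $m$, set
\[
\lambda=\log m,\qquad\delta=\lambda^{-3},\qquad\epsilon=\lambda^{-5/4}.
\]
Let $\xi,\xi'$ be independent and uniform on $[0,\delta]$, and let $\kappa(t)=\Pr[\xi-\xi'<t]$. The function $\kappa$ is log-concave, satisfies $\kappa(t)+\kappa(-t)=1$, and equals $1$ for $t\ge\delta$. Call a distribution on $[0,1]^m$ \emph{regular} if its density is proportional to $e^{-\delta|X|^2/2}w(X)$ with $w$ log-concave.

\begin{lemma}\label{lem:balance}
Let $m$ be sufficiently large. Given at most $\lambda^{1/8}$ regular distributions, every set of at least $\sqrt m$ coordinates contains distinct $x,y$ such that
$|\E\,\kappa(X_y-X_x)-\frac12|\le\epsilon/2$ under each of them.
\end{lemma}

The proof is in Appendix~\ref{app:balance}. In outline, many coordinates have almost the same $k$-quantiles, for $k\approx\lambda^{3/4}$. Their densities are unimodal, so any two of them would be balanced to within $O(k^{-2}\log\lambda)$ if they were independent. The variance bound of Fact~\ref{fact:lc} shows that some two are close enough to independent.

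\section{Near-Optimal Online Multiselection}\label{sec:main}

\begin{theorem}[Online Multiselection]\label{thm:main}
A deterministic online algorithm answers any $q\ge1$ selection and search queries, $q'$ of them searches, with at most
\[
\min\bigl\{\B+O(n\log\log(4+\B/n)),\ \ n\log q+O(n)\bigr\}+q'(\log n+2)
\]
comparisons. It does not need to know $q$ or $\B$.
\end{theorem}

After describing the algorithm, we prove the theorem in three steps. First, a node can be split almost entirely by a small number of matchings inside antichains. Second, each comparison in these matchings nearly halves, on average, the volume of a relaxed order polytope. Third, the volume left at the end is large, because the relaxation makes old comparisons expire and the recent ones form only short chains.

\subsection{Algorithm Description}

Fix a sufficiently large constant $h_0$. A node of depth $d$ is \emph{large} if $h-d\ge h_0$. The other nodes are split by Fact~\ref{fact:select}(a), at total cost $O(n)$. We may assume that the root is large. For $0\le d\le h-h_0+1$ define
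\[
\mu_d=\min\{d+2,h-d\},\qquad\rho(d)=d+\lceil3\log\mu_d\rceil,\qquad R_d=\{b\le d:\rho(b)>d\}.
\]
Note that $\sum_d\mu_d^{-5/4}=O(1)$. The function $\rho$ is nondecreasing, since $\mu_{d+1}\ge\frac45\mu_d$ and $3\log\frac54<1$. If $b\in R_d$, then $d-b<3\log\mu_b$ and $\mu_b\le\mu_d+d-b$. Hence
\begin{equation}\label{eq:recent}
d-b=O(\log\mu_d)\quad\text{and}\quad\mu_b=O(\mu_d)\qquad\text{for all }b\in R_d.
\end{equation}

\paragraph{Arcs and Polytopes.}
Some comparisons are \emph{recorded}. A recorded outcome $x<y$, found while splitting a node of depth $b$, is an arc $x\to y$ \emph{born at} $b$. For a node $v$ of depth $d$, let $G_v$ be the acyclic graph of the arcs with both ends in $v$. An \emph{antichain} is a subset of $v$ with no two members joined by a directed path of $G_v$. The \emph{height} $\hgt_b(x)$ is the greatest number of arcs in a path of $G_v$ that ends at $x$ and uses only arcs born at depths at least $b$.

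For $g\in\{d,d+1,\dots\}\cup\{\infty\}$, let $K_g(v)$ be the set of $X\in[0,1]^v$ such that
\[
X_x\le X_y+2^{\,d-\min\{g,\rho(b)\}}\qquad\text{for every arc $x\to y$ of $G_v$, where $b$ is its birth depth.}
\]
This polytope contains a small cube, so it has positive volume. The polytopes with $g\ge\rho(d)$ all coincide. We will use $g=\infty$ for the first bound of the theorem and $g\approx\log q$ for the second.

We now describe how to split a large node $v$ of depth $d$ and size $m$. Write $\mu=\mu_d$, and take $\lambda,\delta,\epsilon,\kappa$ from Section~\ref{sec:balance}; thus $2\le\mu\le\lambda$. A split consists of rounds, a round of stages, and a stage of phases.

\paragraph{Phases.}
A phase receives an antichain $A$ with $|A|\ge m^{3/4}$. It groups $A$ into classes by the vector $(\hgt_b(x))_{b\in R_d}$. For each $g>d$ it starts with the weight function $e^{-\delta|X|^2/2}\mathbf 1_{K_g(v)}(X)$; we write $\E_g$ for expectation under the current normalized weight. While more than half of $A$ is unmatched, it does the following.
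\begin{itemize}
\item Match two unmatched elements $x,y$ of one class with $|\E_g\,\kappa(X_y-X_x)-\frac12|\le\epsilon$ for all $g>d$.
\item Compare them, name them so that $x<y$, and multiply every weight function by $\kappa(X_y-X_x)$.
\end{itemize}
When the phase ends, its comparisons are recorded. There are at least $|A|/4$ of them. No other comparisons are ever recorded.

\paragraph{Stages.}
A stage receives a set $S\subseteq v$ and an even integer $L$. It maintains a partition of $S$ into \emph{stacks}, initially singletons. Within a stack, each element has a path in $G_v$ to the one above it. A stack of length $L$ is \emph{full}.

A \emph{move} applies to two stacks of the same length $l<L$ whose tops are joined by a path. It transfers the larger top to the other stack, and discards a stack that becomes empty. (This resembles the construction of symmetric chains in~\cite{BTK}.) The stage makes moves as long as it can. When no move applies, it looks for a length $l<L$ shared by at least $|S|/L^3$ stacks. If there is one, the tops of these stacks form an antichain. The stage runs a phase on them, makes the move for each matched pair, and continues. If there is none, the stage ends.

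\paragraph{Rounds.}
We maintain a set $U$ of undecided elements and the rank $r$ of the median of $v$ within $U$. Initially $U=v$ and $r=m/2$. While $|U|>m/\mu^2$ we run the following round, which samples by repeated halving in the manner of Munro and Paterson~\cite{MP}. Paths of length zero count for reachability.
\begin{itemize}
\item Let $U_0=U$. For $i=0,1,\dots$, while $|U_i|>m/\mu^2$, run a stage on $U_i$ with $L_i=100(i+1)^2$. Let $U_{i+1}$ consist of the elements in even positions, counted from the bottom, of the full stacks. Call the last set $U_k$.
\item If $r\ge|U|/2$, find the set $Y$ of the $\lceil|U_k|/4\rceil$ smallest elements of $U_k$ by Fact~\ref{fact:select}(a). Send every element of $U$ that can reach $Y$ to the lower child, and reduce $r$ by their number.
\item Otherwise, find the set $Y$ of the $\lceil|U_k|/4\rceil$ largest elements of $U_k$. Send every element of $U$ reachable from $Y$ to the upper child.
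\end{itemize}
Once $|U|\le m/\mu^2$, we finish the split by applying Fact~\ref{fact:select}(a) to $U$.

\subsection{Pivot Finding and Partitioning}

The next lemma assumes that every phase so far has found its pairs. Lemma~\ref{lem:height} then justifies this assumption by induction on time.

\begin{lemma}\label{lem:split}
The procedure splits $v$ correctly. Stage $i$ of round $t$, both counted from zero, has at most $2L_i^4$ phases and at most $L_i2^{-i}(4/5)^tm$ recorded comparisons. The whole split has $O(\log^{10}\mu)$ phases, $O(m)$ recorded comparisons, and $O(m\mu^{-2}\log\mu)$ other comparisons.
\end{lemma}
\begin{proof}
Consider a stage. A move raises the sum of the squared stack lengths by $2$, and this sum never exceeds $L|S|$. So there are at most $L|S|/2$ moves, and at most that many comparisons. Each phase yields at least $|S|/(4L^3)$ moves, so there are at most $2L^4$ phases. At the end, at most $L^2\cdot|S|/L^3=|S|/L$ elements lie outside full stacks.

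Now consider a round, and put $u=|U|$. We have $\frac12(1-1/L_i)|U_i|\le|U_{i+1}|\le\frac12|U_i|$ and $\sum_i1/L_i<0.02$. Therefore $|U_i|\le2^{-i}u$ and $2^k|U_k|\ge0.98u$. Also $|U_k|\ge0.49m/\mu^2\ge100$.

We claim that from any $Z\subseteq U_k$ at least $2^k|Z|-0.02u$ elements of $U$ are reachable, and that at least as many can reach $Z$. Put $Z_k=Z$. Form $Z_i$ by adding to $Z_{i+1}$ the element directly above each of its members in the stacks of stage $i$. The added elements are distinct and lie in odd positions, and only the top of a stack has nothing above it. There are at most $2^{-i}u/L_i$ full stacks, so $|Z_i|\ge2|Z_{i+1}|-2^{-i}u/L_i$. This gives $|Z_0|\ge2^k|Z|-0.02u$. Adding the element directly below instead proves the other half of the claim.

Suppose that $r\ge u/2$. By the claim for $Y$, the round removes at least $(0.245-0.02)u>u/5$ elements. Since $|U_k\setminus Y|\ge0.74|U_k|$, more than $u/2$ elements of $U$ are reachable from $U_k\setminus Y$. All of these exceed every removed element. The removed elements thus have ranks less than $u/2\le r$ in $U$, and they belong to the lower child. If $r<u/2$, the symmetric argument shows that more than $u/5$ elements are removed, all with ranks greater than $u/2$. In both cases the median stays in $U$.

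Round $t$ therefore starts with $u\le(4/5)^tm$. There are $O(\log\mu)$ rounds, every stage has $i<2\log\mu$, and each call of Fact~\ref{fact:select}(a) costs $O(m/\mu^2)$. Summing over stages and rounds gives the totals.
\end{proof}

\begin{lemma}\label{lem:height}
In a node of depth $d\le h-h_0+1$ we always have $\hgt_b(x)=O(\log^{11}\mu_d)$ for all $x$ and all $b\in R_d$. Every phase can be carried out.
\end{lemma}
\begin{proof}
Let $b\in R_d$. Then $b\in R_{d'}$ whenever $b\le d'\le d$, so the phases at these depths match only elements with equal values of $\hgt_b$. We show that such a phase raises the maximum $H$ of $\hgt_b$ by at most one. No path contains two new arcs, since the part between two consecutive ones would be an old path joining distinct members of the antichain. Suppose a path contains one new arc $x\to y$, followed by $j$ old arcs. In terms of the old heights, its length is at most $\hgt_b(x)+1+j=\hgt_b(y)+j+1\le H+1$.

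When a node of depth $b$ is created, $H=0$, and passing to a child does not increase $H$. So $H$ is at most the number of phases run at the node and its ancestors of depth at least $b$. By~\eqref{eq:recent} and Lemma~\ref{lem:split}, this number is $O(\log^{11}\mu_d)$.

Consider the next phase. Its antichain has at least $m/(\mu^2L_i^3)\ge m^{3/4}$ elements. By~\eqref{eq:recent} and the height bound it has $2^{O(\log^2\lambda)}\le m^{1/8}$ classes. While more than half of it is unmatched, some class thus has at least $\sqrt m$ unmatched elements. There are at most $\rho(d)-d\le\lambda^{1/8}$ different weight functions, and each defines a regular distribution. Lemma~\ref{lem:balance} supplies a pair with error at most $\epsilon/2$. To find a pair with error at most $\epsilon$, it suffices to compute all the expectations to within $\epsilon/4$ by numerical integration. This uses no element comparisons.
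\end{proof}

\subsection{Matching}

We now charge the recorded comparisons to the loss of volume.

\begin{lemma}\label{lem:phase}
Let $g>d$ and $\theta=2^{d-\min\{g,\rho(d)\}}$. If a phase makes $p$ comparisons and changes $K_g(v)$ from $K$ to $K'$, then
\[
p\le\log\frac{\vol K}{\vol K'}+O\bigl(\epsilon p+(\theta+\delta)m\bigr).
\]
\end{lemma}
\begin{proof}
Let $I$ be the integral of the weight function for $g$ at the end of the phase. Since $\kappa(t)+\kappa(-t)=1$, each comparison multiplies the integral by at most $\frac12+\epsilon$, whatever its outcome. Hence $I\le(\frac12+\epsilon)^p\vol K$.

Let $W$ be the set of elements reachable by old arcs from the heads of the new arcs, including those heads. The new arcs form a matching in an antichain, so $W$ contains none of their tails. Put $\sigma=2(\theta+\delta)$, and map each $X\in K'$ to
\[
X'=\frac{X+\sigma\mathbf 1_W}{1+\sigma}\in[0,1]^v .
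\]
For an old arc $x\to y$, if $x\in W$ then $y\in W$. So $X'_x-X'_y\le(X_x-X_y)/(1+\sigma)$, and it follows that $X'\in K$. For a new arc $x\to y$ we have $X_x\le X_y+\theta$. Since $\delta\le\frac12$, this gives
\[
X'_y-X'_x\ge\frac{\sigma-\theta}{1+\sigma}\ge\delta .
\]
Thus every factor $\kappa$ equals $1$ at $X'$, and $I\ge e^{-\delta m/2}(1+\sigma)^{-m}\vol K'$. Compare the two bounds on $I$ and take logarithms.
\end{proof}

Let $c(v)$ be the number of comparisons used to split $v$. Let $\Phi_g(v)=-\log\vol K_g(v)$, evaluated when $v$ is created. Both depend only on the input and not on the queries. At the root, $\Phi_g=0$.

\begin{lemma}\label{lem:node}
Let $v$ be a large node of depth $d<g\le\infty$, with lower child $v'$ and upper child $v''$. Then
\[
c(v)\le|v|+\Phi_g(v')+\Phi_g(v'')-\Phi_g(v)+O\Bigl(|v|\bigl(\mu_d^{-5/4}+(4/5)^{g-d}\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Let $K^*$ be the polytope $K_g(v)$ at the end of the split. If $X'\in K_g(v')$ and $X''\in K_g(v'')$, then $(X'/2,(1+X'')/2)\in K^*$. Indeed, the constraints within a child scale correctly, and every arc between the children goes from $v'$ to $v''$. Hence
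\[
-\log\vol K^*\le m+\Phi_g(v')+\Phi_g(v'').
\]

Put $j=g-d$; when $j=\infty$, the error terms involving $j$ are absent. Apply Lemma~\ref{lem:phase} to the phases in stages $i\le j$ of rounds $t\le j$. By Lemma~\ref{lem:split} there are $O(\min\{j,\log\mu\}^{10})$ such phases. We have $\theta+\delta\le2^{-j}+2\mu^{-3}$ and $\epsilon\le\mu^{-5/4}$, so their error terms add up to
\[
O\bigl(m\mu^{-5/4}+mj^{10}2^{-j}+m\mu^{-3}\log^{10}\mu\bigr)=O\bigl(m\mu^{-5/4}+m(4/5)^j\bigr).
\]
No phase increases the volume, so their main terms add up to at most $-\log\vol K^*-\Phi_g(v)$. By Lemma~\ref{lem:split}, the remaining phases make $O(m(4/5)^j)$ comparisons, and $O(m\mu^{-5/4})$ comparisons are unrecorded.
\end{proof}

\subsection{The Remaining Volume}

\begin{lemma}\label{lem:leaf}
A node $w$ of depth $d\le h-h_0+1$ has $\Phi_g(w)=O(|w|\log\log(d+4))$ for all $g\ge d$, and $\Phi_d(w)=0$.
\end{lemma}
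\begin{proof}
The constraint of an arc born at $b$ holds throughout the unit cube if $\min\{g,\rho(b)\}\le d$. This proves that $\Phi_d(w)=0$. For any $g$, it also shows that only arcs born at depths at least $b^*=\min R_d$ matter. Let $H$ be the maximum of $\hgt_{b^*}$ on $w$. Then $K_g(w)$ contains the box
\[
\prod_{x\in w}\Bigl[\frac{\hgt_{b^*}(x)}{H+1},\frac{\hgt_{b^*}(x)+1}{H+1}\Bigr].
\]
So $\Phi_g(w)\le|w|\log(H+1)$, and $H=O(\log^{11}(d+2))$ by Lemma~\ref{lem:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to bound the cost of the large nodes of $\mathcal T$.

For the first bound, sum Lemma~\ref{lem:node} over these nodes with $g=\infty$. The nodes of one depth have total size at most $N$, so the error terms add up to $O(n)$. The potentials telescope, leaving those of a family of disjoint nodes. If such a node contains $x$, its depth is at most $d(x)$. By Lemma~\ref{lem:leaf}, the cost is at most
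\[
\sum_xd(x)+O\Bigl(\sum_x\log\log(d(x)+4)\Bigr).
\]
Lemma~\ref{lem:entropy} and Jensen's inequality bound this by $\B+O(n\log\log(4+\B/n))$.

For the second bound, let $g=\min\{\lceil\log q\rceil,h-h_0+1\}$. Large nodes of depth at least $g$ exist only if $2^g\ge q$. At most $q$ nodes are split at each depth, and $c(v)=O(|v|)$ by Lemma~\ref{lem:split}. These nodes therefore cost $O(qN2^{-g})=O(n)$.

Now sum Lemma~\ref{lem:node}, with this $g$, over all nodes of depth less than $g$ that contain a real element, whether or not a query has reached them. Those of depth $d$ have total size at most $n+N2^{-d}$, so the terms $|v|$ contribute $ng+O(n)$. The error terms contribute $O(n)$. After telescoping, the potentials of two kinds of nodes remain. Nodes of depth $g$ have potential zero. Nodes consisting only of dummies occur at most once per depth, so by Lemma~\ref{lem:leaf} they contribute $O(\sum_dN2^{-d}\log\log(d+4))=O(n)$. The total is $ng+O(n)\le n\log q+O(n)$.
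\end{proof}

\section{Optimal Offline Multiselection}\label{sec:offline}

If the ranks can be visited from left to right, a binary heap suffices. Sandlund and Zhang~\cite{SZ} extract the $k$ smallest elements of a heap in $O(k\log(n/k))$ time, by combining heap selection with a count of the nodes of high rank. They also reduce multiselection to repeated extraction. Our observation is that in a binary heap the leading constant can be made $1$.

\begin{theorem}[Optimal Offline Multiselection]\label{thm:offline}
A deterministic algorithm answers $q$ selection queries arriving in nondecreasing order of rank with $\B+O(n)$ comparisons in $O(\B+n+q)$ time. In particular, these bounds hold offline.
\end{theorem}
\begin{proof}
Build a binary min-heap on positions $1,\dots,n$ in $O(n)$ time. Its shape never changes, and vacated positions hold $+\infty$. Before the query $s_{i+1}$, the heap holds the elements of rank greater than $s_i$. If $\Delta_i=0$, repeat the previous answer. Otherwise locate the $\Delta_i$ smallest elements by Fact~\ref{fact:select}(c) and report their maximum, in $O(\Delta_i)$ time.

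Delete these elements in decreasing order of position. To delete one, repeatedly move the smaller child into the hole until the hole is a leaf, and put $+\infty$ there. This preserves heap order. It changes only the subtree of the deleted position, so the elements still to be deleted stay in place. It takes at most as many comparisons as the height of that position.

At most $n/2^t$ positions have height at least $t$. The heights of $\Delta_i$ distinct positions therefore add up to at most
\[
\sum_{t\ge1}\min\{\Delta_i,n/2^t\}\le\Delta_i\log(n/\Delta_i)+2\Delta_i .
\]
Sum over $i$ and apply~\eqref{eq:B}. For the offline problem, first bucket sort the ranks.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:balance} (Balanced Comparisons)}\label{app:balance}

\begin{proof}
Let $k=\lceil\lambda^{3/4}\rceil$. For one of the given distributions, let $f_x$ be the density of $X_x+\xi$, with $\xi$ independent of $X$. It is supported in $[0,2]$ and bounded by $1/\delta$. By Fact~\ref{fact:lc} it is log-concave, and hence unimodal.

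\textit{Signatures.} Divide $[0,2]$ into $2\lceil k/\delta\rceil$ equal cells, each of which has $f_x$-mass at most $1/k$. Group the cells into intervals from left to right, closing an interval as soon as its mass reaches $1/k$. This gives at most $k+1$ intervals, each of mass at most $2/k$. The \emph{signature} of $x$ lists these intervals and their masses, rounded down to multiples of $k^{-3}$. There are $\lambda^{O(k)}$ possible signatures. Over all the distributions, the number of combinations is $2^{O(\lambda^{7/8}\log\lambda)}\le m^{1/4}$. So the given set has a subset $C$ of at least $m^{1/4}$ coordinates whose signatures agree in every distribution.

\textit{Independent Copies.} Fix a distribution and $x,y\in C$. Let $Y,Y'$ be independent with densities $f_x,f_y$. We show that
\begin{equation}\label{eq:indep}
\bigl|\Pr[Y<Y']-\Pr[Y>Y']\bigr|=O(k^{-2}\log\lambda)=o(\epsilon).
\end{equation}
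Let $a_J$ and $a'_J$ be the masses of a signature interval $J$ under $f_x$ and $f_y$. The event that $Y$ and $Y'$ lie in different intervals contributes
\[
\Bigl|\sum_{J<J'}(a_Ja'_{J'}-a'_Ja_{J'})\Bigr|\le2\sum_J|a_J-a'_J|\le2(k+1)k^{-3}.
\]

Next consider the intervals with $a_Ja'_J>0$. Let $t_J$ and $t'_J$ be the total variation distances from the uniform law on $J$ of the laws of $Y$ and $Y'$ conditioned on $J$. Two independent uniform variables are exactly balanced. So the event $Y,Y'\in J$ contributes at most $2a_Ja'_J(t_J+t'_J)$. By symmetry it suffices to bound $\sum_Ja_Ja'_Jt_J$. We have $t_J\le1$ and
\[
t_J\le1-\frac{\inf_Jf_x}{\sup_Jf_x}\le\ln\frac{\sup_Jf_x}{\inf_Jf_x}.
\]
The set $D=\{f_x\ge1/k\}$ is an interval, and there are three cases.
\begin{itemize}
\item The intervals disjoint from $D$ have total $f_x$-mass at most $2/k$. They contribute at most $4/k^2$.
\item At most two intervals meet both $D$ and its complement. They contribute at most $8/k^2$.
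\item For the intervals inside $D$, the sum of the $t_J$ is at most the total variation of $\ln f_x$ on $D$. By unimodality this is at most $2\ln(k/\delta)$. They contribute at most $8k^{-2}\ln(k/\delta)$.
\end{itemize}
This proves~\eqref{eq:indep}.

\textit{Dependence.} Fix any $y\in C$. For $x\in C\setminus\{y\}$, let $c_x=\E\,\kappa(X_y-X_x)-\Pr[Y<Y']$, with $Y,Y'$ as above. Define
\[
u_z(t)=\Pr[t+\xi<z],\qquad w_z(t)=\delta^{-1}\mathbf 1[t\le z\le t+\delta].
\]
Then $\kappa(X_y-X_x)=\int_0^2u_z(X_x)w_z(X_y)\,dz$ and $\Pr[Y<Y']=\int_0^2\E u_z(X_x)\,\E w_z(X_y)\,dz$. With $F_z(X)=\sum_{x\in C\setminus\{y\}}\operatorname{sign}(c_x)\,u_z(X_x)$, it follows that
\[
\sum_{x\in C\setminus\{y\}}|c_x|=\int_0^2\Cov\bigl(F_z(X),w_z(X_y)\bigr)\,dz .
\]
Each $u_z$ is $(1/\delta)$-Lipschitz, so Fact~\ref{fact:lc} gives $\Var F_z\le|C|\delta^{-3}$. Also $\Var w_z(X_y)\le\delta^{-2}$. By the Cauchy--Schwarz inequality, $\sum_x|c_x|\le2\sqrt{|C|}\,\delta^{-5/2}$.

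Sum this over the distributions and average over $x$. Some $x\in C\setminus\{y\}$ satisfies
\[
|c_x|\le\frac{2\lambda^{1/8}\sqrt{|C|}\,\delta^{-5/2}}{|C|-1}=O(\lambda^8m^{-1/8})=o(\epsilon)
\]
in all the distributions at once. Together with~\eqref{eq:indep}, this proves the lemma.
\end{proof}

\end{document}
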